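\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pO}{\partial\Omega}
\newcommand{\OE}{\overline\Omega\setminus E}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}

\title{Steady three-dimensional ideal flows with vorticity in domains with edges of arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

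\begin{abstract}
We solve Alber's boundary value problem for the steady Euler equations, with small inflow data, in bounded domains whose inlet and outlet meet the wall at an arbitrary, variable angle in $(0,2\pi)$. Seth (2021) treated right angles along lines of curvature, in simply connected domains and for vorticity vanishing on the edges. None of these restrictions is needed. We assume only that the potential flow with the given flux does not stagnate and does not run along the wall into the inflow edge. These two conditions are also necessary: they hold if and only if small data produce correspondingly small perturbations for all nearby fluxes.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^3$ be a bounded domain with outward normal $n$. We look for a velocity $v$ and a pressure $p$ such that
\begin{equation}\label{euler}
(v\cdot\nabla)v+\nabla p=0,\quad \divv v=0\quad\text{in }\Omega,\qquad v\cdot n=\phi\quad\text{on }\pO .
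\end{equation}
The sign of the flux $\phi$ divides the boundary into the inlet $\pO_-$, the outlet $\pO_+$ and the wall $\pO_0$. One solution is the potential flow $v_0=\nabla\psi$, $p_0=-\frac12|v_0|^2$, where $\psi\in H^1(\Omega)$ is harmonic with Neumann data $\phi$. Rotational solutions are selected by prescribing
\begin{equation}\label{inflow}
n\cdot\curl v=h,\qquad \tfrac12|v|^2+p=g\qquad\text{on }\pO_- .
\end{equation}

Alber \cite{Al} solved this problem for small data in smooth domains, and Tang and Xin \cite{TX} admitted more general base fields. A pipe or a nozzle, however, has edges where the wall meets the inlet and the outlet. Molinet \cite{Mo} allowed angles below $2\pi/7$ that are not of the form $\pi/k$. The closest result to ours is due to Seth \cite[Theorem 3.1]{Se}. He obtained solutions in $H^{2+\sigma}$, $\frac12<\sigma<1$, assuming that $\Omega$ is simply connected, that the angles are right angles, that the edges are lines of curvature, that $v_0$ belongs to $H^{2+\sigma}$ and has no zeros, and that $h$ and the tangential gradient $\nabla_Tg$ vanish on the inflow edge. The subsonic results of Chen and Xie \cite{CX} and of Weng and Yao \cite{WY} concern right cylinders and also impose conditions on the data at the edges. A different boundary value problem, in a periodic slab, is studied in \cite{BW,BS}.

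Here the angle may be any function with values in $(0,2\pi)$. This includes obtuse and re-entrant edges, and the angle $\pi$, which describes an opening in a smooth wall. There is no condition on the curvature of the edges, on the topology, or on the values of $g$ and $h$ at the edges. We also determine exactly which potential flows can serve as base flows. We do not consider base flows with large vorticity, or domains with vertices.

As in \cite{Al,Se}, we use an iteration that goes back to Grad and Rubin \cite{GR}. For given $v$ we solve the \emph{transport problem}
\begin{equation}\label{TP}
v\times f=\nabla H,\quad\divv f=0\quad\text{in }\Omega,\qquad f\cdot n=h,\quad H=g\quad\text{on }\pO_-,
\end{equation}
and then a \emph{div-curl problem} gives a new velocity with vorticity $f$. The restrictions in the earlier papers keep $\nabla v$ bounded. At an obtuse edge $\nabla v$ is in general unbounded, and at a re-entrant edge so is $v$ itself, and so are the integrals of $|\nabla v|$ over streamlines.

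Three observations replace the bound on $\nabla v$. First, derivatives along the edge and the velocity component along the edge are less singular than the rest. Second, in a frame containing $v$ and the direction of the edge, the coefficients of the linearised flow are therefore integrable along streamlines. Third, although the gain is only logarithmic at the angle $\pi$, it suffices to propagate a Dini condition on the mean oscillation of the vorticity.

Several of our tools are known. The representation of vorticity by travel time, and its singularity behind a stagnation point, appear in Lighthill's work on drift \cite{Li}. Edge expansions that remain stable as the angle varies are studied in \cite{CD}; we prove directly the one we need. The mean oscillation spaces are those of Spanne \cite{Sp}. See \cite{DK} for their use in elliptic theory, and \cite{BK} for the logarithmic cost of composing with a volume preserving map.

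Section 2 introduces coordinates and norms. Section 3 states the results and reduces existence to the div-curl and transport problems, which occupy Sections 4 and 5. Section 6 proves that the hypotheses on $v_0$ are necessary and gives examples for every angle. Facts about mean oscillation are collected in the appendix.

\section{Function Spaces}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$.

Throughout, $\Omega$ is a bounded Lipschitz domain. Its boundary is the disjoint union of three relatively open \emph{faces} $\pO_-,\pO_+,\pO_0$ and two nonempty compact sets $E_-,E_+$. The closures of the faces are compact $C^4$ surfaces with boundaries $E_-$, $E_+$ and $E=E_-\cup E_+$, respectively. The interior angle is $\theta:E\to(0,2\pi)$, and
\[
\kappa=\pi/\theta>1/2 .
\]
Fix $0<\alpha<1$. A flux $\phi$ is \emph{admissible} if it has mean zero, vanishes on $\pO_0$, and on $\pO_\pm$ extends to a function in $C^{1,\alpha}(\overline{\pO_\pm})$ with $\pm\phi>0$.

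\subsection{Coordinates at an Edge}
Let $s$ be arclength on a component of $E$. Let $(r,\tilde\vt)$ be polar coordinates in the normal plane at $s$, with $\tilde\vt$ measured from the wall into $\Omega$. The two faces are given by $\tilde\vt=\vt_0(r,s)$ and $\tilde\vt=\theta(s)+\vt_1(r,s)$. Each is a $C^3$ graph over its tangent rays and vanishes to second order at $r=0$, so $|\nabla^k\vt_j|\lesssim r^{1-k}$ for $0\le k\le3$. Define $\vt$ by $\tilde\vt=\vt+\vt_0+(\vt_1-\vt_0)\vt/\theta$, and put $z=z_1+iz_2=re^{i\vt}$. For $r<2r_0$, with $r_0\le e^{-3}$ small, we then have $\Omega=\{0<\vt<\theta(s)\}$, and the wall is $\{\vt=0\}$. The metric tensor in the coordinates $(z_1,z_2,s)$ satisfies
\begin{equation}\label{metric}
|\nabla^k(\mathsf g_{ij}-\delta_{ij})|\lesssim r^{1-k},\qquad k=0,1,2 .
\end{equation}
Let $J=\sqrt{\det\mathsf g}$. For a vector field $u=U^1\partial_1+U^2\partial_2+U^s\partial_s$ we define
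\[
W=U^1-iU^2,\qquad U^r-iU^\vt=e^{i\vt}W .
\]
In particular $U^r=u\cdot\nabla r$. Let
\[
Z=\partial_s+(\theta'/\theta)\,\vt\,\partial_\vt\qquad(r\le r_0),
\]
extended to $\Omega$ with a cutoff depending on $r$. This field is tangent to all faces, $|\nabla Z|+r|\nabla^2Z|\lesssim1$, and $Z=\nabla s+O(r)$. From now on $r=\min(\operatorname{dist}(\cdot,E),r_0)$. We regard $\kappa$ as a function on $\Omega$, equal to $\kappa(s)$ for $r<r_0$ and to $1$ elsewhere.

\subsection{Weights and Norms}
By \cite[Theorem 11.1]{FMM} there is $q_0>3$ such that the orthogonal projection of $L^2(\Omega;\mathbb R^3)$ onto gradients is bounded in $L^q$ for $2\le q<q_0$. Hence, if $w\in H^1(\Omega)$ satisfies
\begin{equation}\label{neu}
\int_\Omega(\nabla w-F)\cdot\nabla\varphi=\int_{\pO}k\varphi\qquad\text{for all }\varphi\in H^1(\Omega),
\end{equation}
then
\begin{equation}\label{fmm}
\|\nabla w\|_{L^q}\lesssim\|F\|_{L^q}+\|k\|_{L^\infty}.
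\end{equation}
Indeed, the trace and Hahn--Banach theorems allow us to absorb $k$ into $F$. Fix $q\in(3,\min(q_0,4))$ so close to $3$ that $\eps=\frac13-\frac1q$ satisfies $1+3\eps<2\min\kappa$. Note that $r^{-3/q}=r^{3\eps-1}$. Define
\[
\ell=\log\frac1r,\qquad m=\int_r^1t^{\kappa-2}\,dt,\qquad m_1=r^{\kappa-2}+r^{\eps-1}.
\]
The weight $m$ is the natural size of the velocity. It behaves like $1$, $\ell$ or $r^{\kappa-1}$ according as $\theta<\pi$, $\theta=\pi$ or $\theta>\pi$. Since $m=\int_0^\ell e^{(1-\kappa)t}dt$, we have $m\ge\ell\min(1,r^{\kappa-1})$ and $m\ge(\ell/j)r^{(\kappa-1)/j}$ for $j\ge2$. We shall use
\begin{equation}\label{weights}
1+r^{\kappa-1}\lesssim m\lesssim r^{\eps-1/2},\qquad m\lesssim m_1\lesssim\frac mr,\qquad m_1\lesssim\frac{m^j}{r\ell^j}\quad(j=2,3).
\end{equation}

For $x\in\Omega$ let $\Omega(x,\delta)=\Omega\cap B(x,\delta)$. Fix $c_0$ so small that, in each ball $B(x,8c_0r(x))$, the boundary is empty or is an almost flat graph contained in one face. For $\delta\le 8c_0r(x)$ the set $\Omega(x,\delta)$ is then star-shaped and has volume $\approx\delta^3$. Each of our weights is comparable to a constant on such a set.

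\begin{definition}
Let $\mu(t)=\log^{-2}(e/t)$ and $\osc(f,S)=|S|^{-2}\int_S\int_S|f(x)-f(x')|\,dx\,dx'$. For a weight $\varpi$ put
\[
[f]_x=|f(x)|+\sup_{\delta\le c_0r(x)}\frac{\osc(f,\Omega(x,\delta))}{\mu(\delta/r(x))},\qquad\|f\|_{(\varpi)}=\sup_{x\in\Omega}\frac{[f]_x}{\varpi(x)}.
\]
The space $X$ consists of the fields $u\in C^1(\OE;\mathbb R^3)$ for which
\[
\|u\|_X=\|u\|_{(m)}+\|\nabla u\|_{(m_1)}+\|\nabla(u\cdot Z)\|_{(r^{\eps-1})}+\|\curl u\|_{(r^{-1/2})}<\infty .
\]
\end{definition}

We use the elementary properties in Proposition \ref{A1}(i),(ii) freely. A function with gradient $O(r^{\eps-1})$ belongs to $C^\eps(\overline\Omega)$, as one sees by integrating along paths that first move away from $E$. Also $(Z\cdot\nabla)u=\nabla(u\cdot Z)-(DZ)^{\mathsf T}u+\curl u\times Z$. Hence
\begin{equation}\label{tang}
\|u\cdot Z\|_{C^\eps(\overline\Omega)}+\|(Z\cdot\nabla)u\|_{(r^{\eps-1})}\lesssim\|u\|_X .
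\end{equation}

Let $Q$ be the orthogonal projection in $L^2(\Omega;\mathbb R^3)$ whose kernel consists of the curl-free fields. Put $V=\{u\in X:Qu=u\}$, and let $V_\gamma$ be the closed ball of radius $\gamma$ in $V$. Fields in $V$ satisfy $\divv u=0$ and $u\cdot n=0$. In a simply connected domain these two conditions are equivalent to $Qu=u$. In general $Qu=u$ also fixes the harmonic part of $u$, which \eqref{euler} and \eqref{inflow} leave free.

\section{Main Result}
A \emph{solution of} $(\mathcal P)$ is a pair $(v,p)$ with $v-v_0\in V$ and $p\in C^1(\OE)$ that satisfies \eqref{euler} and \eqref{inflow} on $\OE$. Theorem \ref{DCP} below shows that $v_0\in X$. Consider the conditions
\begin{itemize}
\item[(H1)] $\inf_\Omega|v_0|/m>0$,
\item[(H2)] $v_0\cdot\nabla r\ge0$ on $\pO_0$ near $E_-$.
\end{itemize}
If $\theta\le\pi$ everywhere, then (H2) is automatic and (H1) says only that $v_0$ has no zero in $\OE$; see Lemma \ref{base}.

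\begin{theorem}\label{main}
Let $\phi$ be admissible and assume (H1) and (H2). There are constants $\gamma,K_1,K_2>0$ for which the following hold.

(i) If $g\in C^{1,\alpha}(\overline{\pO_-})$, $h\in C^\alpha(\overline{\pO_-})$ and
\[
K:=\|h\|_{C^\alpha}+\|\nabla_Tg\|_{C^\alpha}\le K_1,
\]
then $(\mathcal P)$ has a solution with $\|v-v_0\|_X\le K_2K\le\gamma$ and $|\curl v|\le K_2Km$.

(ii) No other solution satisfies $\|v-v_0\|_X\le\gamma$.

(iii) The solutions for two such sets of data satisfy
\[
\|v^{(1)}-v^{(2)}\|_{L^2}+\Big\|\frac{p^{(1)}-p^{(2)}}m\Big\|_{L^2}\le K_2\big(\|h^{(1)}-h^{(2)}\|_{H^{-1}(\pO_-)}+\|g^{(1)}-g^{(2)}\|_{L^2(\pO_-)}\big).
\]
\end{theorem}

For the converse, call an admissible flux \emph{regular} if, for every $g\in C^{1,\alpha}(\overline{\pO_-})$ and all small $\delta>0$, problem $(\mathcal P)$ with Bernoulli data $\delta g$ and $h=0$ has a solution with $\|v-v_0\|_X=O(\delta)$. This is weaker than conclusion (i) above.

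\begin{theorem}\label{converse}
Let $\phi$ be admissible.

(i) If $\phi$ is regular, then $v_0$ has no zero in $\OE$ and (H2) holds. If in addition every component of $E_+$ contains a point with $\theta\le\pi$, then (H1) holds.

(ii) In every domain, (H1) and (H2) hold if and only if all admissible fluxes in some $C^{1,\alpha}$-neighbourhood of $\phi$ are regular.
\end{theorem}

\begin{remark}
If $\theta<\pi$ everywhere, the velocity is H\"older continuous on $\overline\Omega$ and the vorticity is bounded. The data in \cite{Se} are H\"older continuous and $H^{2+\sigma}\subset X$, so for small data the solutions found there coincide with ours. Their additional smoothness cannot persist for general data, even in a right circular cylinder with $\phi=\pm1$ and $h=0$. There, if $v\in C^1(\overline\Omega)$, the condition $v\cdot n=\phi$ forces the component of $\curl v$ along $E_-$ to vanish on $E_-$. By \eqref{f0} below, this component is, up to sign, the radial derivative of $g$.
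\end{remark}

\subsection{Proof of the Main Result}
The two steps of the iteration are the following theorems, proved in Sections 4 and 5.

\begin{theorem}\label{DCP}
Let $u\in L^2(\Omega;\mathbb R^3)$ satisfy $\int_\Omega u\cdot\nabla\varphi=\int_{\pO}\phi\varphi$ for all $\varphi\in H^1(\Omega)$. Here $\phi$ vanishes on $\pO_0$, but no sign condition is imposed. If
\[
N:=\|u\|_{L^2}+\|\curl u\|_{(r^{-1/2})}+\|\phi\|_{C^{1,\alpha}(\overline{\pO_-}\cup\overline{\pO_+})}<\infty,
\]
then $\|u\|_X\lesssim N$. Moreover, let $b(s)$ be the limit of $-\phi$ at the edge from $\pO_\pm$. There is a real function $c(s)$ with $|c|\lesssim N$ such that, near $E$,
\begin{equation}\label{exp}
W=W_*+O(Nr^\eps),\qquad W_*(z,s)=c\,z^{\kappa-1}+b\,\frac{1-z^{\kappa-1}}{\sin\theta}.
\end{equation}
\end{theorem}

Quotients by $\sin\theta$ are extended continuously to $\theta=\pi$. Thus $(\kappa-1)/\sin\theta$ is continuous and positive, and the last fraction in \eqref{exp} equals $-\pi^{-1}\log z$ when $\theta=\pi$. We note that
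\begin{equation}\label{model}
\begin{gathered}
W_*(r)=c\,r^{\kappa-1}+b\,\frac{\kappa-1}{\sin\theta}\,m,\qquad|\partial_zW_*|\lesssim Nr^{\kappa-2},\\
W_*(re^{i\vt})=W_*(r)e^{i(\kappa-1)\vt}+b\,\frac{1-e^{i(\kappa-1)\vt}}{\sin\theta}.
\end{gathered}
\end{equation}

\begin{theorem}\label{TPthm}
Let $\phi$ be admissible and assume (H1) and (H2). There is $\gamma>0$ such that, for $v\in v_0+V_\gamma$, $g\in C^{1,\alpha}$ and $h\in C^\alpha$, problem \eqref{TP} has exactly one solution with $f\in C^0$ and $H\in C^1$ on $\Omega\cup\pO_-$. Moreover $f=\curl A$ for some $A\in L^2$, and
\begin{align}
\|f\|_{(r^{-1/2})}+\sup|f|/m+\|QA\|_{L^2}&\lesssim K,\label{tp1}\\
\|QA\|_{L^2}+\|H\|_{L^2}&\lesssim\|h\|_{H^{-1}}+\|g\|_{L^2}.\label{tp2}
\end{align}
For two velocities and the same data,
\begin{equation}\label{tp3}
\|QA^{(1)}-QA^{(0)}\|_{L^2}+\|H^{(1)}-H^{(0)}\|_{L^2}\lesssim K\|v^{(1)}-v^{(0)}\|_{L^2}.
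\end{equation}
The constants are uniform on $v_0+V_\gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $u\in V_\gamma$, solve \eqref{TP} with $v=v_0+u$ and put $B(u)=QA$. This is the only field in the range of $Q$ whose curl is $f$. Theorem \ref{DCP} with zero flux and \eqref{tp1} give $\|B(u)\|_X\lesssim K$. So for small $K_1$ the map $B$ sends $V_\gamma$ into itself, and by \eqref{tp3} it has Lipschitz constant at most $\frac12$ in $L^2$.

The set $V_\gamma$ is closed in $L^2$. Indeed, by Proposition \ref{A1}(i), an $L^2$-convergent sequence in $V_\gamma$ converges in $C^1$ on compact subsets of $\OE$, and the norm of $X$ is lower semicontinuous under such convergence. Hence $B$ has exactly one fixed point in $V_\gamma$.

At a fixed point $\curl v=f$. Then $v\times\curl v=\nabla H$, so $v$ and $p=H-\frac12|v|^2$ solve $(\mathcal P)$. Conversely, if $(v,p)$ solves $(\mathcal P)$ and $v-v_0\in V_\gamma$, then $(\curl v,\,p+\frac12|v|^2)$ solves \eqref{TP}, so $v-v_0$ is a fixed point. This proves (i) and (ii).

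For fixed $v$, both $QA$ and $H$ are linear in $(g,h)$. Thus \eqref{tp2} and \eqref{tp3} bound first the difference of the velocities and then that of the Bernoulli functions. Since $|v^{(j)}|\lesssim m$, (iii) follows.
\end{proof}

\begin{remark}
Smallness cannot be dropped if every streamline is to come from the inlet. Taking $v=v_0$, $g=0$ and $h=\phi$ in Theorem \ref{TPthm} gives $v_0=\curl A_0$, with $QA_0\ne0$. On the range of $Q$, let $\mathcal S$ be the Biot--Savart operator followed by $Q$. It is compact and self-adjoint, and $\curl\mathcal Sf=f$. So some eigenfield $w=\lambda\mathcal Sw$ is not orthogonal to $QA_0$. For the data $g=0$, $h=\lambda\phi$, a solution of the stated kind has $\curl v=\lambda v$ by \eqref{formula}. Then $u=v-v_0$ satisfies $u-\lambda\mathcal Su=\lambda QA_0$, and pairing with $w$ gives a contradiction.
\end{remark}

\section{Div-Curl Problem}
We prove Theorem \ref{DCP}. Write $f=\curl u$. Since $q<4$, we have $\|f\|_{L^q}\lesssim N$.

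\subsection{Tangential Regularity}
Extend $u$, as a 1-form, by local bi-Lipschitz reflections and a partition of unity. This gives a compactly supported field which, together with its curl, is $O(N)$ in $L^2(\mathbb R^3)$. Its Helmholtz decomposition in $\mathbb R^3$ gives $u=a+\nabla w$ with $\|a\|_{H^1}\lesssim N$. Now \eqref{fmm}, with $F=-a$ and $k=\phi$, yields $\|u\|_{L^q}\lesssim N$.

\begin{lemma}\label{dq}
Let $Z'$ be either $Z$, or a $C^2$ field that vanishes near $E$, is tangent to $\pO$, and has $|Z'|+|\nabla Z'|\lesssim1$. Then $w=u\cdot Z'$ satisfies $\|\nabla w\|_{L^q}\lesssim N$ and solves \eqref{neu} with
\[
F=Z'\times f+\big(DZ'+(DZ')^{\mathsf T}-\divv Z'\big)u,\qquad k=\divv_T(\phi Z').
\]
\end{lemma}
\begin{proof}
The flow $S_t$ of $Z'$ preserves $\Omega$ and each face, and $DS_t=I+O(t)$. Put
\[
u_t=(DS_t)^{\mathsf T}u\circ S_t,\qquad\tilde u_t=(\det DS_t)(DS_t)^{-1}u\circ S_t,\qquad w_t=\int_0^tw\circ S_\sigma\,d\sigma .
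\]
Cartan's formula gives, in the sense of distributions,
\[
u_t-u=\nabla w_t+\int_0^t(DS_\sigma)^{\mathsf T}(f\times Z')\circ S_\sigma\,d\sigma .
\]
In particular $w_t\in W^{1,q}$. A change of variables gives $\int_\Omega\tilde u_t\cdot\nabla\varphi=\int_{\pO}\phi_t\varphi$, where $\phi_t$ is $\phi\circ S_t$ times the surface Jacobian. So $w_t$ solves \eqref{neu} with
\[
F_t=u_t-\tilde u_t-\int_0^t(DS_\sigma)^{\mathsf T}(f\times Z')\circ S_\sigma\,d\sigma,\qquad k_t=\phi_t-\phi .
\]
These are $O(tN)$ in $L^q$ and $L^\infty$, respectively. Apply \eqref{fmm}, divide by $t$, and let $t\to0$.
\end{proof}

\subsection{Pointwise Estimates}
Fix $x\in\Omega$. On $B(x,8c_0r(x))$ choose orthonormal fields $Z_1,Z_2$, bounded in $C^2$ and tangent to the boundary if the ball meets it. Then $\nabla u$ is a linear combination, with Lipschitz coefficients, of $\nabla(u\cdot Z_1)$, $\nabla(u\cdot Z_2)$, $f$ and $u$. Indeed, the curl determines the derivatives of the third component along $Z_1$ and $Z_2$, and $\divv u=0$ determines the remaining derivative.

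Apply Lemma \ref{dq} to $Z'=r(x)\zeta Z_j$, where $\zeta$ is a cutoff in this ball that equals $1$ on the ball of half the radius. We get $\|\nabla u\|_{L^q(\Omega(x,4c_0r))}\lesssim N/r$. Morrey's inequality then gives $\|u\|_{(r^{3\eps-1})}\lesssim N$. We can now apply the local estimate of Lemma \ref{A2} to $u\cdot Z_j$ and to $u\cdot Z$. For the latter, Morrey's inequality bounds the oscillation on $\Omega(x,2c_0r)$ by $CNr^{3\eps}$. The result is
\begin{gather}
[\nabla u]_x\lesssim r^{-1}\sup_{\Omega(x,2c_0r)}|u-u(x)|+Nr^{3\eps-1},\label{loc}\\
\|\nabla(u\cdot Z)\|_{(r^{3\eps-1})}\lesssim N.\label{locZ}
\end{gather}
In particular $u\in C^1(\OE)$ and $|u\cdot Z|\lesssim N$. Near $E$ we have $|U^s|\lesssim N$ and
\begin{equation}\label{rough}
|u|+r|\nabla u|+|\nabla U^s|+|(Z\cdot\nabla)u|\lesssim Nr^{3\eps-1}.
\end{equation}

\subsection{Expansion at the Edge}
Fix $s$. We have
\[
2\partial_{\bar z}W=\partial_1U^1+\partial_2U^2-i(\partial_1U^2-\partial_2U^1).
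\]
By \eqref{metric} and the equations for $u$, this is $O(|\partial_sU^s|+|f|+|u|+r|\nabla u|)$. So $|\partial_{\bar z}W|\lesssim Nr^{3\eps-1}$ by \eqref{rough}.

On the wall $\im W=0$. The other face is a zero set of $d=z_2\cos\theta-z_1\sin\theta$, and on it $\phi|\nabla d|=u\cdot\nabla d=U^\vt-r\theta'U^s$. Here $|\nabla d|$ is Lipschitz and equals $1$ on $E$. Therefore
\[
\im(e^{i\theta}W)=b+e(r)\quad\text{for }\vt=\theta,\qquad e(0)=0,\quad|e'|\lesssim N .
\]
The holomorphic function $W_*$ satisfies the same boundary conditions with $e=0$, for every real $c$. Let $\zeta(r)$ be a cutoff that equals $1$ near $0$ and is supported in $r<r_0$, and put
\[
G=\zeta(r)\Big[z\Big(W-b\,\frac{1-z^{\kappa-1}}{\sin\theta}\Big)-i\,\frac\vt\theta\,r\,e(r)\Big].
\]
Then $G$ is continuous, real on both sides of the sector, and zero at the origin. Also $|\partial_{\bar z}G|\lesssim Nr^{3\eps}$.

Pass to $\xi=z^\kappa$, and extend $G$ to the lower half-plane by $G(\bar\xi)=\overline{G(\xi)}$. We obtain a compactly supported function whose distributional derivative $G_1=\partial_{\bar\xi}G$ satisfies $|G_1|\lesssim N|\xi|^{\nu-1}$ for every $\nu\le(1+3\eps)/\kappa$. Since $G(0)=0$, the Cauchy--Pompeiu formula gives
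\[
G(\xi)=\frac1\pi\int_{\mathbb C}\frac{\xi\,G_1(\xi')}{\xi'(\xi-\xi')}\,d^2\xi' .
\]
If $\kappa>1+2\eps$, take $\nu=(1+\eps)/\kappa$. This lies in a fixed compact subset of $(0,1)$, and scaling the integral gives $|G|\lesssim N|\xi|^\nu$. In this case put $c=0$. If $\kappa\le1+2\eps$, take $\nu=(1+3\eps)/\kappa$, which lies in a fixed compact subset of $(1,2)$. The identity
\[
\frac{\xi}{\xi'(\xi-\xi')}=-\frac{\xi}{\xi'^2}+\frac{\xi^2}{\xi'^2(\xi-\xi')}
\]
gives $G=c\xi+O(N|\xi|^\nu)$, where $|c|\lesssim N$ and $c$ is real by symmetry. In both cases $G=cz^\kappa+O(Nr^{1+\eps})$, which proves \eqref{exp}.

By \eqref{model} we now have $|u|\lesssim Nm$. To compare the values of $u$ at two points of $\Omega(x,2c_0r)$, move one of them along $Z$ to the cross-section of the other. Then \eqref{rough}, \eqref{exp} and \eqref{model} bound the difference by $CN(r^{\kappa-1}+r^\eps)=CNrm_1$. So \eqref{loc} gives $\|\nabla u\|_{(m_1)}\lesssim N$, and hence $\|u\|_{(m)}\lesssim N$. Together with \eqref{locZ}, this proves Theorem \ref{DCP}.

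\section{Transport Problem}
We prove Theorem \ref{TPthm}.

\subsection{Integral Curves}
Let $W_0$ be the function $W$ of the field $v_0$. On the wall, $W_0=v_0\cdot\nabla r$. Recall that $b>0$ on $E_-$ and $b<0$ on $E_+$. Where $\theta>\pi$, the expansion \eqref{exp} reads
\begin{equation}\label{cstar}
W_0=c_*z^{\kappa-1}+\frac b{\sin\theta}+O(r^\eps),\qquad c_*(s)=\lim_{r\to0}r^{1-\kappa}W_0(r,s).
\end{equation}
The limit is locally uniform, so $c_*$ is continuous on $\{\theta>\pi\}$.

\begin{lemma}\label{base}
Let $\phi$ be admissible.

(i) There is $\delta_0>0$ such that, where $\kappa\ge1-\delta_0$ and $r$ is small, $|W_0|\gtrsim m$, and $bW_0>0$ on the wall. In particular $bc_*>0$ where $1-\delta_0\le\kappa<1$.

(ii) (H1) holds if and only if $v_0$ has no zero in $\OE$ and $c_*$ has no zero. In that case $|W_0|\gtrsim m$ near $E$.

(iii) (H2) holds if and only if $c_*>0$ on $E_-\cap\{\theta>\pi\}$.
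\end{lemma}
\begin{proof}
By \eqref{model}, $|W_*(z)|$ and $|W_*(r)|$ differ by $O(\min(1,r^{\kappa-1}))=O(m/\ell)$. So it suffices to estimate $W_*(r)$. If $\kappa\ge1-\delta_0$, then
\[
\frac m{r^{\kappa-1}}\ge\int_1^{1/r}t^{-1-\delta_0}dt\longrightarrow\frac1{\delta_0}\qquad(r\to0).
\]
For small $\delta_0$ the term with $b$ therefore dominates $W_*(r)$, which gives (i). On the compact set $\{\kappa\le1-\delta_0\}$ we have $m\approx r^{\kappa-1}$. Parts (ii) and (iii) now follow from \eqref{cstar}, since $c_*$ is continuous, $U^s$ is bounded, and $b/\sin\theta<0$ on $E_-\cap\{\theta>\pi\}$.
\end{proof}

For the rest of this section assume (H1) and (H2), and let $v\in v_0+V_\gamma$. The symbols $U$, $W$ and $W_*$ refer to $v$. For small $\gamma$ and $r_1$,
\begin{equation}\label{close}
|v|\approx m,\quad v\cdot v_0\gtrsim m^2\quad\text{in }\Omega,\qquad|W|\approx m,\quad\re(W\overline{W_0})\gtrsim m^2\quad\text{for }r\le r_1 .
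\end{equation}
We decrease $r_1$ when necessary, independently of $v$.

\begin{lemma}\label{integ}
Along every integral curve of $v$ in $\Omega$,
\[
\int m^2\,dt\lesssim1,\qquad\int_{\{r\le\rho\}}\frac{m}{r\ell^j}\,dt\lesssim\log^{1-j}\frac1\rho\qquad(j=2,3,\quad0<\rho\le r_0).
\]
\end{lemma}
\begin{proof}
The first bound holds because $\psi$ is bounded and $v\cdot\nabla\psi\gtrsim m^2$. In particular, the curves have bounded duration and length.

Near $E$ put $\chi=\psi(z,s)-\psi(0,s)$. By \eqref{tang}, $\psi(0,s)$ is $C^1$ with derivative $(v_0\cdot Z)(0,s)$, and $\partial_s\chi=O(r^\eps)$. Hence, for $r\le r_1$,
\begin{equation}\label{chi}
v\cdot\nabla\chi=\re(W\overline{W_0})+O(mr^\eps)\gtrsim m^2 .
\end{equation}
Radial integration gives $|\chi|\lesssim rm+r^\kappa\lesssim rm$. Choose $C$ so that $y=Crm$ satisfies $y\ge\max(|\chi|,r)$. Since $y\log^j(1/y)$ increases for small $y$,
\[
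rm\ell^j\gtrsim y\log^j(1/y)\ge|\chi|\log^j(1/|\chi|).
\]
For $\rho\le r_1/2$, each stay of the curve in $\{r\le r_1\}$ therefore contributes at most a constant times
\[
\int_{|\chi|\le C\sqrt\rho}\frac{d\chi}{|\chi|\log^j(1/|\chi|)}\lesssim\log^{1-j}\frac1\rho .
\]
The length is bounded, so only boundedly many stays reach $\{r\le r_1/2\}$. The part of the integral with $r>r_1/2$ is bounded as well.
\end{proof}

\begin{lemma}\label{back}
Every integral curve of $v$ in $\Omega$ starts on $\pO_-$.
\end{lemma}
\begin{proof}
Followed backwards, the curve converges to a boundary point in finite time. This point is not on $\pO_+$, by the sign of $\phi$. It is not on $\pO_0$, since $v$ is $C^1$ and tangential there. Suppose that it lies on $E$. Define
\begin{equation}\label{Psi}
\Psi(r,\vt,s)=\int_0^\vt rJU^r\,d\vt' .
\end{equation}
We have $\partial_r(rJU^r)+\partial_\vt(JU^\vt)+r\partial_s(JU^s)=0$, and $\partial_s(JU)=O(r^{\eps-1})$ by \eqref{tang}. Thus
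\[
\partial_\vt\Psi=rJU^r,\qquad\partial_r\Psi=-JU^\vt+O(r^\eps\vt),\qquad\partial_s\Psi=O(r^\eps\vt),
\]
and so $|v\cdot\nabla\Psi|\lesssim mr^\eps\vt$. We claim that $|\Psi|\gtrsim r\vt$ on the initial part of the curve. Then $|\frac d{dt}\log|\Psi||\lesssim mr^{\eps-1}$, which is integrable by Lemma \ref{integ}. This contradicts $|\Psi|\lesssim rm\to0$.

To prove the claim, insert \eqref{exp} and \eqref{model} into \eqref{Psi}:
\[
\frac\Psi r=W_*(r)\frac{\sin\kappa\vt}\kappa+b\,\beta+O(r^\eps\vt),\qquad\beta=\frac{\sin\vt-\kappa^{-1}\sin\kappa\vt}{\sin\theta}.
\]
The function $\beta$ is continuous in $(\vt,\theta)$, is $O(\vt)$, and equals $1$ at $\vt=\theta$. It is nonnegative: for $\vt\le\pi$ because $\sin t/t$ decreases on $[0,\pi]$, and for $\vt>\pi$ by inspection of signs. Hence $\sin\kappa\vt+\beta\gtrsim\vt$.

Near each component of $E$ we have $|W_*(r)|\gtrsim m$, and $W_*(r)$ has the constant sign of $W_0$ on the wall. If this is the sign of $b$, the claim follows. Otherwise, by Lemma \ref{base}, the component lies in $E_+$, and $\theta>\pi$ and $c_*>0$ on all of it. Then $\chi=\kappa^{-1}c_*r^\kappa\cos\kappa\vt+O(r)$. By \eqref{chi}, $\chi>0$ on the initial part of the curve, so $\kappa\vt\le3\pi/4$ there. In this range the term containing $W_*(r)\to\infty$ dominates, and the claim follows again.
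\end{proof}

\subsection{Finding the Solution}
Let $\Phi_t$ be the flow of $v$. By Lemma \ref{back}, each $x\in\Omega$ can be written uniquely as $\Phi_{\tau(x)}(Y(x))$ with $Y(x)\in\pO_-$. By transversality, $\Theta=(\tau,Y)$ is a $C^1$ diffeomorphism, up to $\pO_-$, onto a set $\{(t,y):0<t<T(y)\}$. Since $\divv v=0$,
\begin{equation}\label{vol}
dx=|\phi(y)|\,dt\,dS(y).
\end{equation}
In particular $\pO_-=Y(\Omega)$ is connected.

Solve $\Delta_Tw=h$ on $\pO_-$ with $w=0$ on $E_-$, and let $\eta=*dw$. Then $d\eta=h\,dS$, $\|\eta\|_{C^1}\lesssim\|h\|_{C^\alpha}$ and $\|\eta\|_{L^2}\lesssim\|h\|_{H^{-1}}$. Identifying 1-forms with vector fields, put
\[
\hat A=\eta+g\,dt,\qquad A=\Theta^*\hat A,\qquad H=g\circ Y,\qquad f=\curl A .
\]
Pull-back by a $C^1$ map commutes with $d$ in the sense of distributions, and $Y^*(\phi\,dS)$ is the flux form of $v$. Hence
\begin{equation}\label{formula}
f=(\lambda\circ Y)\,v+\nabla H\times\nabla\tau,\qquad\lambda=h/\phi .
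\end{equation}
As $v\cdot\nabla H=0$ and $v\cdot\nabla\tau=1$, we get $v\times f=\nabla H$. On the inlet $\nabla\tau=n/\phi$, so
\begin{equation}\label{f0}
f=\lambda v+k,\qquad k=-\phi^{-1}n\times\nabla_Tg\qquad\text{on }\pO_- .
\end{equation}
Thus $(f,H)$ solves \eqref{TP}. The form $d\hat A$ does not depend on $t$. So $f$ is invariant under the flow, that is, it solves $\dot\xi=(Dv)\xi$ along integral curves.

For uniqueness, let $g=h=0$. Then $H=0$, since $H$ is constant on integral curves. So $f=\sigma v$ with $\sigma$ continuous and $\sigma=0$ on $\pO_-$. By \eqref{vol}, the equation $\divv f=0$ means $\partial_t(\sigma\circ\Theta^{-1})=0$. Hence $\sigma=0$.

\subsection{The Linearised Flow}
For $r\le r_1$ we have $|v\times Z|\approx m$ by \eqref{close}. Consider the frame
\[
e_1=v,\qquad e_2=Z,\qquad e_3=\frac{v\times Z}{|v\times Z|^2},
\]
which has determinant $1$. The dual frame is given by
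\begin{equation}\label{dual}
e^1=Z\times e_3,\qquad|Z|^2e^2=Z-(v\cdot Z)e^1,\qquad e^3=v\times Z .
\end{equation}
If $\dot\xi=(Dv)\xi$ along an integral curve, then the coordinates $a_i=e^i\cdot\xi$ satisfy
\[
\dot a_i=\sum_jM_{ij}a_j,\qquad M_{ij}=-e^i\cdot[v,e_j],\qquad[v,e]=(v\cdot\nabla)e-(e\cdot\nabla)v .
\]
In the following estimates, $F=\mathcal O(\varpi)$ means $[F]_x\lesssim\varpi(x)$ near $E$. By the product rule and \eqref{weights}, $e_3$ and $e^1$ are $\mathcal O(1/m)$, all $e_i$ and $e^i$ are $\mathcal O(m)$, and $\nabla e_3=\mathcal O(m_1/m^2)$.

Clearly $M_{i1}=0$, and $M_{i2}=\mathcal O(mr^{\eps-1})$ by \eqref{tang}. The flow preserves volume, so the trace vanishes and $M_{33}=-M_{22}$. Next, $[v,e_3]=\mathcal O(m_1/m)$ gives $M_{13}=\mathcal O(m_1/m^2)$. Finally, since $Z\cdot e_3=0$,
\begin{align*}
-(v\cdot Z)M_{13}-|Z|^2M_{23}&=Z\cdot[v,e_3]\\
&=v\cdot(e_3\cdot\nabla)Z-e_3\cdot(v\cdot\nabla)Z-e_3\cdot\nabla(v\cdot Z)=\mathcal O(r^{\eps-1}).
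\end{align*}
By \eqref{weights}, all entries are therefore $\mathcal O(m_2)$, where
\[
m_2=\frac m{r\ell^3}.
\]

To obtain one system on all of $\Omega$, take a cutoff $\zeta(r)$ that equals $1$ near $0$ and is supported in $r<r_1/2$. Put
\[
P\xi=\big(\zeta e^1\cdot\xi,\ \zeta e^2\cdot\xi,\ \zeta e^3\cdot\xi,\ (1-\zeta)\xi\big)\in\mathbb R^6 .
\]
If $a=P\xi$, then $\xi=\sum_{i\le3}a_ie_i+(a_4,a_5,a_6)$. The terms of $\dot a$ containing $\nabla\zeta$ are thus linear in $a$, with $C^1$ coefficients supported away from $E$. Cutting off $(M_{ij})$ outside the support of $\zeta$, and $Dv$ outside that of $1-\zeta$, we obtain a $6\times6$ matrix $M$ on $\Omega$ with
\begin{equation}\label{ode}
\dot a=Ma,\qquad\|M\|_{(m_2)}\lesssim1 .
\end{equation}
By Lemma \ref{integ} and Gronwall's inequality, $|P\xi|$ changes by at most a bounded factor along an integral curve.

On the inlet let $R=P\Pi$, where $\Pi$ is the projection onto the tangent plane. We have $\Pi e^3=\phi\,n\times Z$. So \eqref{dual} and \eqref{weights} give
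\begin{equation}\label{R}
|R|\lesssim1,\qquad|\nabla_TR|\lesssim m_1/m^2+r^{\eps-1}\lesssim1/(r\ell^2).
\end{equation}
Also, $Pv$ is bounded and Lipschitz. Thus the linear map $(t',y')\mapsto P(t'v+y')$ on $\mathbb R\times T_y\pO_-$ is bounded. It is also bounded below. Near $E$ this is because its determinant is $\pm\phi$, and elsewhere it follows from transversality. Since $D\Theta\,\xi$ is constant along solutions of $\dot\xi=(Dv)\xi$, we conclude that $|D\Theta\,\xi|\approx|P\xi|$ for all vectors $\xi$ at all points of $\Omega$. In particular,
\begin{equation}\label{DTheta}
|D\Theta|\lesssim m,\qquad|D\Phi_{-t}(x)|\lesssim m(x)\,m(\Phi_{-t}x),\qquad|Pf|\lesssim K,\qquad|f|\lesssim Km .
\end{equation}

\subsection{Estimates}
\subsubsection{Mean Oscillation}
Let $a=Pf$ and $\mathcal B=\Omega(x,\delta)$ with $\delta\le c_0r(x)$. We show that
\begin{equation}\label{osca}
\osc(a,\mathcal B)\lesssim K\ell(x)^2\mu(\delta).
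\end{equation}
This gives $\|f\|_{(m\ell^2)}\lesssim K$, and hence $\|f\|_{(r^{-1/2})}\lesssim K$.

Put $\rho=\delta^{1/4}$. Since $|a|\lesssim K$, we may assume that $\delta$ is small and that $\rho\le r(x)$. For $x'\in\mathcal B$ let $M_t(x')=M(\Phi_{-t}x')$ if $t<\tau(x')$, and $M_t(x')=0$ otherwise. Apply Gronwall's inequality to the difference of two solutions of \eqref{ode}, and average over $\mathcal B\times\mathcal B$. This gives
\begin{equation}\label{gron}
\osc(a,\mathcal B)\lesssim\osc(a\circ Y,\mathcal B)+K\int_0^\infty\osc(M_t,\mathcal B)\,dt .
\end{equation}
By \eqref{DTheta}, $\Theta(\mathcal B)$ has diameter at most $\delta'=C\delta\,m(x)\lesssim\rho^{7/2}$. Let $\tau_*=\inf_{\mathcal B}\tau$ and $x_t=\Phi_{-t}x$. For $t<\tau_*$, \eqref{DTheta} and $m\lesssim r^{-1/2}$ show that $r^{3/2}\circ\Phi_{-t}$ varies by $O(\rho^{7/2})$ on $\mathcal B$. We divide the integral in \eqref{gron} into three parts.

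If $t<\tau_*$ and $r(x_t)\le\rho$, then $r\le2\rho$ on $\Phi_{-t}\mathcal B$. By Lemma \ref{integ} with $j=3$, applied to each curve, these times contribute $O(\mu(\delta))$.

If $t<\tau_*$ and $r(x_t)>\rho$, then $r\approx r(x_t)$ on $\Phi_{-t}\mathcal B$. Hence
\[
\Phi_{-t}\mathcal B\subset\Omega(x_t,\delta_t),\qquad\delta_t=C\delta\,\big(r(x)r(x_t)\big)^{-1/2}\lesssim\rho^2r(x_t).
\]
The flow preserves volume, so Proposition \ref{A1}(iii) gives
\[
\osc(M_t,\mathcal B)=\osc(M,\Phi_{-t}\mathcal B)\lesssim m_2(x_t)\,\mu(\delta)\,\big(\ell(x)+\ell(x_t)\big).
\]
By Lemma \ref{integ} with $j=2$, these times contribute $O(\ell(x)\mu(\delta))$.

For $t\ge\tau_*$, each curve has at most time $\delta'$ left. Its part in $\{r\le\rho\}$ contributes $O(\mu(\delta))$, and the rest contributes $O(\delta'\rho^{-3/2})=O(\rho^2)$.

It remains to estimate the first term in \eqref{gron}. On the inlet $a=\lambda Pv+Rk$ by \eqref{f0}, and $\lambda Pv$ and $k$ are $O(K)$ in $C^\alpha$. So it suffices to estimate $\osc(R\circ Y,\mathcal B)$. By \eqref{R}, $|\nabla_TR|\lesssim\mu(\delta)(1/r+1/\delta')$. Two points $y,y'\in Y(\mathcal B)$ can be joined in the inlet by moving radially out of $\{r<\delta'\}$ and then along a path of length $O(\delta')$ in $\{r\ge\delta'\}$. Therefore
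\[
|R(y)-R(y')|\lesssim\mu(\delta)\Big[\log\Big(2+\frac{\delta'}{r(y)}\Big)+\log\Big(2+\frac{\delta'}{r(y')}\Big)\Big].
\]
By \eqref{vol}, the mean of $(2+\delta'/(r\circ Y))^{1/2}$ over $\mathcal B$ is $O((\delta'/\delta)^3)=O(m(x)^3)$. Jensen's inequality now gives $\osc(R\circ Y,\mathcal B)\lesssim\ell(x)\mu(\delta)$. This proves \eqref{osca}.

\subsubsection{Energy Estimate}
We have $|A|\lesssim m\,(|\eta|+|g|)\circ Y$. So \eqref{tp2} follows from \eqref{vol} and $\int m^2dt\lesssim1$. Adding a constant to $g$ does not change $QA$, and the inlet is connected. Hence $\|QA\|_{L^2}\lesssim K$, which completes the proof of \eqref{tp1}.

\subsubsection{Difference of Solutions}
Let $\tilde v=v^{(1)}-v^{(0)}$. For $0\le\sigma\le1$ let $\Theta_\sigma$ be the map $\Theta$ of the field $v^{(0)}+\sigma\tilde v\in v_0+V_\gamma$. It is $C^1$ in $(\sigma,x)$. On the integral curve of this field from $y$, variation of constants gives
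\[
\partial_\sigma\Theta_\sigma(\Phi_ty)=-\int_0^t(D\Theta_\sigma\,\tilde v)(\Phi_{t'}y)\,dt' .
\]
By \eqref{DTheta} and the Cauchy--Schwarz inequality, $|\partial_\sigma\Theta_\sigma|^2\lesssim\int m^2dt\int|\tilde v|^2dt$, with integrals over the whole curve. Multiply by $m^2$, integrate, and use Lemma \ref{integ} and \eqref{vol}:
\begin{equation}\label{dsigma}
\|m\,\partial_\sigma\Theta_\sigma\|_{L^2}\lesssim\|\tilde v\|_{L^2}.
\end{equation}
This gives the bound for $H$ in \eqref{tp3}. The homotopy formula, which extends to $C^1$ homotopies by local approximation, reads
\[
A^{(1)}-A^{(0)}=d\int_0^1\hat A(\partial_\sigma\Theta_\sigma)\,d\sigma+\int_0^1d\hat A(\partial_\sigma\Theta_\sigma,D\Theta_\sigma\,\cdot\,)\,d\sigma .
\]
Since $|d\hat A|\lesssim K$, the last term is $O(K\|\tilde v\|_{L^2})$ in $L^2$ by \eqref{dsigma}. The first term is annihilated by $Q$. This proves \eqref{tp3} and Theorem \ref{TPthm}.

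\section{Irrotational Solutions}
In the first three subsections we prove Theorem \ref{converse}. Assume that $\phi$ is regular. Integral curves, and the symbols $\Phi$, $Y$ and $U$, now refer to $v_0$.

\subsection{Stagnation Points}
Let $\Omega'$ be the open set of points of $\Omega$ whose integral curve starts on $\pO_-$. We first show that it has full measure. A backward curve from any other point either exists for all time or accumulates at $E$ in finite time. In the second case $\int|v_0|r^{-1}dt$ diverges on a bounded time interval. This happens only for a null set of points, because the flow preserves volume and $|v_0|/r\in L^1(\Omega)$. Let $S$ be the set of points of the first kind. It is backward invariant, so $\Phi_{-t}S=S$ up to a null set. Therefore
\[
t\int_S|v_0|^2=\int_S(\psi-\psi\circ\Phi_{-t})=0 .
\]
As $v_0$ is analytic and not identically zero, $|S|=0$.

Take the solutions with Bernoulli data $\delta x_i$, $i=1,2,3$, and divide their vorticities and Bernoulli functions by $\delta$. The former are bounded in $\|\cdot\|_{(r^{-1/2})}$. The latter have gradients $O(mr^{-1/2})=O(r^{\eps-1})$. Along a sequence $\delta\to0$ they therefore converge to limits $f_i\in C(\OE)$ and $H_i\in C(\overline\Omega)\cap C^1(\OE)$. These solve \eqref{TP} with $v=v_0$, $g=x_i$ and $h=0$. The uniqueness argument of Section 5.2 applies in $\Omega'$. So there $(H_1,H_2,H_3)=Y$, and $f_i$ is given by \eqref{formula}. By flow invariance and \eqref{f0},
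\[
\sum_{i<j}\det(v_0,f_i,f_j)^2=(\phi\circ Y)^{-2}\gtrsim1\qquad\text{in }\Omega'.
\]
By density the lower bound holds on $\OE$. Hence $v_0$ has no zero there.

This argument gives more. The map $Y$ extends to a continuous retraction $\overline\Omega\to\overline{\pO_-}$ that is constant on integral curves. Since $\nabla H_i=v_0\times f_i$, it has rank two on $\OE$. A submersion is open, so
\begin{equation}\label{open}
Y(\Omega\cup\pO_-)\subset\pO_- .
\end{equation}
The map $\Lambda=(Y,\psi)$ is a local diffeomorphism $\Omega\to\pO_-\times\mathbb R$, and it is injective on $\Omega'$. We claim that
\begin{equation}\label{inj}
\Lambda(\Omega)\cap\Lambda(\pO)=\emptyset .
\end{equation}
Suppose that $\Lambda(x)=\Lambda(x')$ with $x\in\Omega$ and $x'\in\pO$, and let $O$ be a small ball around $x$. The points of $\Omega'$ near $x'$ are mapped onto a nonempty open subset of $\Lambda(O)$. This subset meets $\Lambda(O\cap\Omega')$, which is dense in $\Lambda(O)$. That contradicts injectivity on $\Omega'$.

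\subsection{The Inflow Edge}
Let $x_0\in E$ have parameter $s_0$, with $\theta(s_0)>\pi$. Suppose first that $c_*(s_0)=0$. By \eqref{cstar} and \eqref{tang},
\begin{equation}\label{cone}
U\to U_*=\big(b/\sin\theta,\ 0,\ U^s\big)\big|_{x_0}\qquad\text{as }x\to x_0\text{ in any region }|s-s_0|\le Cr .
\end{equation}
The vector $(\operatorname{sgn}b)U_*$ has polar angle $\vt=\pi<\theta$. A short, thin cone with vertex $x_0$ and this axis therefore lies in $\Omega$. The field $(\operatorname{sgn}b)v_0$ enters the cone through its lateral surface and has a positive axial component. Taking a limit of curves through points that approach the vertex, we find an integral curve in $\Omega$ that starts at $x_0$ if $x_0\in E_-$, and ends at $x_0$ if $x_0\in E_+$. In the first case $Y=x_0$ on this curve, contrary to \eqref{open}.

Next let $x_0\in E_-$ and $c_*(s_0)<0$. For small $\rho$ consider
\[
\mathcal R=\{3\theta/4\le\vt\le\theta,\ |s-s_0|\le r,\ 0<r\le\rho\}.
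\]
In this set
\[
U^r=c_*r^{\kappa-1}\cos\kappa\vt+O(1),\qquad U^\vt=-c_*r^{\kappa-1}\sin\kappa\vt+O(1),\qquad U^s=O(1).
\]
So $U^r$ is large and positive, and $v_0$ enters $\mathcal R$ through every side except $\{r=\rho\}$. Curves starting arbitrarily close to $x_0$ thus reach the compact set $\mathcal R\cap\{r=\rho\}\subset\Omega\cup\pO_-$. Then $Y$ takes the value $x_0$ on that set, again contrary to \eqref{open}. By Lemma \ref{base}, (H2) holds.

\subsection{The Outflow Edge}
Let $\mathcal E$ be a component of $E_+$. The set $\mathcal G$ of points of $\mathcal E$ with $\theta\le\pi$ or $c_*<0$ is open by Lemma \ref{base}(i). We claim that
\begin{equation}\label{alt}
\mathcal G=\mathcal E\quad\text{or}\quad\mathcal G=\emptyset .
\end{equation}
Otherwise, after reversing $s$ if necessary, there is a point $x_0$ with $\theta(s_0)>\pi$, $c_*(s_0)=0$, and $c_*<0$ on $(s_0,s_0+\delta]$ for small $\delta$. We have just seen that an integral curve in $\Omega$ ends at $x_0$. Hence, for some $\delta_1>0$,
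\begin{equation}\label{seg}
\{Y(x_0)\}\times\big(\psi(x_0)-\delta_1,\psi(x_0)\big)\subset\Lambda(\Omega).
\end{equation}
Consider the triangle $\mathcal T=\{\vt=0,\ 0<r\le\sigma(s-s_0)\le\sigma\delta\}$ in the wall. Now $b/\sin\theta>0$. If first $\sigma$ and then $\delta$ are chosen small, \eqref{cone} shows that backward curves cannot leave $\mathcal T$ through the side $r=\sigma(s-s_0)$. Near the edge points with $s>s_0$, $r$ increases along backward curves, because $c_*<0$. Nor can a curve stay forever in a compact part of the wall, since $v_0\ne0$ there and $\psi$ is bounded. So every backward curve in $\mathcal T$ either accumulates at $x_0$ or reaches the side $s=s_0+\delta$.

On curves of the first kind $Y=Y(x_0)$. Since $Y$ has rank two, it is not constant on any open subset of the wall. So there are points $x_j\to x_0$ in $\mathcal T$ whose backward curves reach the side $s=s_0+\delta$. Let $x'\in\pO$ be a limit point of their endpoints. Then $Y(x')=Y(x_0)$. Moreover $\psi(x')<\psi(x_0)$, because $|v_0|$ is bounded below on $\mathcal T\cap\{s\ge s_0+\delta/2\}$. For small $\delta$ we also have $\psi(x')>\psi(x_0)-\delta_1$. Now \eqref{seg} contradicts \eqref{inj}. This proves \eqref{alt}, and Theorem \ref{converse}(i) follows from Lemma \ref{base}.

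For part (ii) we need to vary $c_*$ by varying the flux.

\begin{lemma}\label{dense}
Suppose that $\theta>\pi$ on $\mathcal E$. Consider the linear map $\phi_1\mapsto c_*|_{\mathcal E}$, defined through the potential flow on fluxes $\phi_1\in C^{1,\alpha}(\overline{\pO_+})$ of mean zero, extended by zero. Its range is dense in $C(\mathcal E)$.
\end{lemma}
\begin{proof}
Take $\varrho\in C_c^\infty(1,2)$ with integral $1$. For small $\delta$ and $\im\xi\ge0$ put
\[
F_\delta(\xi)=\xi\int\varrho(t)\log(\xi+\delta t)\,dt .
\]
This function is holomorphic, smooth up to the real axis, and real on $(-\delta,\infty)$. For $|\xi|\le\frac12$ it satisfies $|F_\delta^{(j)}(\xi)|\lesssim|\xi|^{1-j}\log(1/|\xi|)$ uniformly in $\delta$. Also $F_\delta'(0)=\log\delta+O(1)$. For a smooth function $a(s)$, and a cutoff $\zeta(r)$ equal to $1$ near $\mathcal E$, let
\[
u_\delta=\nabla\big(a\zeta\im F_\delta(z^\kappa)\big)\times\nabla s .
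\]
This field is divergence free. Its flux $\phi_\delta$ is $C^2$ and vanishes on the wall, on the inlet and near $E$. Near $\mathcal E$ it has $U^s=0$ and $W=\pm J^{-1}a\,\partial_z[F_\delta(z^\kappa)]$.

Since $JW$ is holomorphic in $z$ there, \eqref{metric} gives $|\curl u_\delta|+r|\nabla\curl u_\delta|\lesssim r^{\kappa-1}\ell^3$ uniformly in $\delta$. Also $\|u_\delta\|_{L^2}\lesssim1$. By Theorem \ref{DCP} with zero flux, $u_\delta$ differs from the potential flow with flux $\phi_\delta$ by a field that is bounded in $X$. So this potential flow has $c_*=\pm\kappa a\log\delta+O(1)$. Divide by $\log\delta$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(ii)]
By Theorem \ref{DCP} and Lemma \ref{base}, (H1) and (H2) together persist under small changes of $\phi$. Sufficiency therefore follows from Theorem \ref{main}.

Conversely, suppose that all fluxes near $\phi$ are regular. Then (H2) holds and $v_0$ has no zero. If (H1) fails, then by Lemma \ref{base} and \eqref{alt} there is a component $\mathcal E$ of $E_+$ on which $\theta>\pi$ and $c_*\ge0$, with $c_*(s_0)=0$ for some $s_0$. By Lemma \ref{dense}, choose $\phi_1$ whose coefficient $c_*$ is negative at $s_0$ and positive at some other point of $\mathcal E$. For all small $t>0$, the admissible flux $\phi+t\phi_1$ violates \eqref{alt}. So it is not regular, a contradiction.
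\end{proof}

\subsection{Examples}
In a straight pipe $\{(x_1,x_2)\in D,\ a_-(x_1,x_2)<x_3<a_+(x_1,x_2)\}$ with arbitrary $C^4$ ends, the uniform flow satisfies (H1) and (H2). So does the potential flow of every nearby flux. On the other hand, if the inlet is disconnected then no flux is regular, since there is no retraction $\overline\Omega\to\overline{\pO_-}$. The following examples realise every angle in $(0,2\pi)$.

\begin{proposition}
Let $\Omega$ be obtained by rotating a Jordan domain $D$ about an axis in its plane that does not meet $\overline D$. Suppose that $\partial D$ consists of four $C^4$ arcs, which in order generate inlet, wall, outlet and wall, and which meet at arbitrary angles in $(0,2\pi)$. Then (H1) and (H2) hold for every axisymmetric admissible flux.
\end{proposition}
\begin{proof}
The field $v_0$ is axisymmetric without swirl. Its Stokes stream function $S\in C(\overline D)$ solves an elliptic equation with analytic coefficients and no zeroth-order term. It is constant on each wall and strictly monotone on the other two arcs. By the maximum principle and Hopf's lemma, $v_0\neq0$ on the walls.

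For $t$ strictly between the two wall values, each of the sets $\{S>t\}$ and $\{S<t\}$ meets $\partial D$ in one arc. So each is connected, by the maximum principle. At an interior critical point these sets would alternate in at least four sectors, which the Jordan curve theorem excludes. This is Rad\'o's classical argument. Thus $v_0$ has no zero.

At a corner with $\theta>\pi$, the function $\Psi$ of \eqref{Psi} is a multiple of $S$ minus its wall value. It has one sign, which is that of $b$. By \eqref{cstar},
\[
\Psi=\kappa^{-1}c_*r^\kappa\sin\kappa\vt+br\,\frac{\sin\vt}{\sin\theta}+o(r).
\]
Taking $\vt=\pi/2$ gives $bc_*>0$. Now apply Lemma \ref{base}.
\end{proof}

\appendix
\section{Appendix}
\begin{proposition}\label{A1}
(i) A set of functions that is bounded in $\|\cdot\|_{(\varpi)}$ extends to an equicontinuous family on each compact subset of $\OE$.

(ii) We have $\|ff'\|_{(\varpi\varpi')}\lesssim\|f\|_{(\varpi)}\|f'\|_{(\varpi')}$. For $0<\sigma\le1$ we have $[f]_x\lesssim|f(x)|+r(x)^\sigma|f|_\sigma$, where $|f|_\sigma$ is the H\"older seminorm on $\Omega(x,c_0r(x))$.

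(iii) If $\delta/r(x)$ is sufficiently small and $S\subset\Omega(x,\delta)$ has positive measure, then
\[
\osc(f,S)\lesssim\|f\|_{(\varpi)}\,\varpi(x)\,\mu(\delta/r(x))\log(2+\delta^3/|S|).
\]
\end{proposition}
\begin{proof}
For (i), compare means over dyadic radii and use $\sum_j\mu(2^{-j}t)\lesssim1/\log(e/t)$, as in \cite{Sp}. Part (ii) is immediate from the definition. For (iii), flatten the boundary, so that $\Omega(x,\delta)$ is contained in a cube of side $O(\delta)$ inside the domain. On this cube the BMO seminorm of $f$ is at most $L=C\|f\|_{(\varpi)}\varpi(x)\mu(\delta/r(x))$. Let $\bar f$ be the mean of $f$ over the cube. By the John--Nirenberg inequality \cite{JN}, the integral of $\exp(c|f-\bar f|/L)$ over the cube is $O(\delta^3)$. Apply Jensen's inequality on $S$.
\end{proof}

\begin{lemma}\label{A2}
Let $x\in\Omega$, $r=r(x)$ and $O=B(x,2c_0r)$. Suppose that $w\in W^{1,q}(\Omega\cap O)$ satisfies \eqref{neu} for all $\varphi\in C_c^1(O)$. Then
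\[
[\nabla w]_x\lesssim r^{-1}\sup_{\Omega\cap O}|w-w(x)|+\sup_{x'\in\Omega\cap O}[F]_{x'}+\sup_{\pO\cap O}|k|+r^\alpha|k|_\alpha ,
\]
where $|k|_\alpha$ is the H\"older seminorm on $\pO\cap O$.
\end{lemma}
\begin{proof}
We use Campanato's method. Rescale $O$ to radius $2$ and normalise the right-hand side to $1$. The standard local estimate for the Neumann problem at a smooth boundary bounds $\nabla w$ in $L^q$ on the ball of radius $3/2$. After flattening the boundary, the equation becomes $\int(\mathsf A\nabla w-F)\cdot\nabla\varphi=\int k\varphi$. Here $\mathsf A$ is uniformly elliptic and Lipschitz, and the new $F$ and $k$ obey the same bounds as before.

Let $I(\rho)$ be the $L^2$ mean oscillation of $\nabla w$ on an interior ball, or a half-ball centred on the boundary, of small radius $\rho$. By the John--Nirenberg inequality, the same quantity for $F$ is $O(\mu(\rho))$. Let $w_1$ solve the problem with $\mathsf A$, $F$ and $k$ replaced by their means, and with $w_1=w$ on the spherical part of the boundary. By the energy estimate, the root mean square of $\nabla(w-w_1)$ is
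\[
O\big(\mu(\rho)+\rho^\alpha+\rho^{1-3/q}\big)=O(\mu(\rho)).
\]
The tangential derivatives of $w_1$ solve a homogeneous conormal problem with constant coefficients, and the equation determines the remaining second derivative. So the mean oscillation of $\nabla w_1$ decays linearly with the radius. For $0<\sigma<\frac12$ this gives
\[
I(\sigma\rho)\le C\sigma I(\rho)+C_\sigma\mu(\rho).
\]
Fix $\sigma$ with $C\sigma\le\frac12$ and iterate. Since $\mu$ varies slowly, $I(\rho)\lesssim\mu(\rho)$ on half-balls. For a centre at distance $d$ from the boundary, compare with a half-ball when $\rho\ge d$. When $\rho<d$, start the interior iteration at radius $d$, or at a fixed small radius if $d$ is not small. The bound on $|\nabla w(x)|$ follows by summing over dyadic radii.
\end{proof}

\end{document}
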